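\documentclass[10pt]{amsart}
\usepackage{amssymb, amsmath, amsfonts}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newcommand{\cc}{\mathbb C}
\newcommand{\zz}{\mathbb Z}
\newcommand{\pp}{\mathbb P}
\newcommand{\cO}{\mathcal O}
\newcommand{\cE}{\mathcal E}
\newcommand{\cR}{\mathcal R}
\newcommand{\cT}{\mathcal T}
\newcommand{\cU}{\mathcal U}
\newcommand{\cW}{\mathcal W}
\newcommand{\cX}{\mathcal X}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fb}{\mathfrak b}
\newcommand{\fp}{\mathfrak p}
\newcommand{\fq}{\mathfrak q}
\newcommand{\fn}{\mathfrak n}
\newcommand{\fs}{\mathfrak s}
\newcommand{\ft}{\mathfrak t}
\newcommand{\fu}{\mathfrak u}
\newcommand{\Bun}{\mathrm{Bun}}
\newcommand{\Sec}{\mathrm{Sec}}
\newcommand{\Quot}{\mathrm{Quot}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\Lie}{\mathrm{Lie}}
\newcommand{\Pic}{\mathrm{Pic}}
\newcommand{\Ad}{\mathrm{Ad}}
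\newcommand{\eps}{\varepsilon}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\title[Irreducibility of spaces of parabolic reductions]{Irreducibility of Quot schemes \\ and of spaces of parabolic reductions \\ over a curve}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $E$ be a general, or just very stable, principal $G$-bundle over a complex curve of genus at least two, where $G$ is a connected reductive group. For every parabolic subgroup $P$ and every degree, we determine the irreducible components of the space of reductions of $E$ to $P$. When $P$ is maximal, this space is irreducible as soon as it has positive dimension. The result covers the isotropic subbundles of symplectic and orthogonal bundles. It also implies that a Quot scheme of an arbitrary vector bundle is connected whenever its expected dimension is positive.
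\end{abstract}

\maketitle

\section{Introduction}

Fix a smooth projective complex curve $C$ of genus $g \ge 2$. For a vector bundle $V$ over $C$ of rank $n$ and degree $d$, and for $0<k<n$, the subsheaves of $V$ of rank $k$ and degree $e$ are parameterized by a projective scheme $\Quot_{k,e}(V)$ of expected dimension
\begin{equation} \label{deltaquot}
\delta = kd-ne-k(n-k)(g-1).
\end{equation}
Popa and Roth \cite{PR} proved that this scheme is irreducible once $\delta$ is sufficiently large. Holla \cite{Ho1} extended their theorem to parabolic reductions of principal bundles, and Cheong, Choe and Hitching \cite{CCH1, CCH2} treated the Quot schemes of maximal isotropic subsheaves in symplectic and orthogonal bundles. These irreducibility theorems are asymptotic. They leave open the range of small positive dimension, even for a general bundle, and this is the range which contains the varieties of maximal subbundles. For $k=1$ one can apply the connectedness theorem of Fulton and Lazarsfeld \cite{FL} on the Jacobian, but that argument relies on the ampleness of a Picard bundle.

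In this paper we solve the problem for general bundles, in all degrees and for all structure groups. We state the result here and refer to \S\:\ref{reductions} for the definitions.

Let $G$ be a connected reductive group, $P$ a parabolic subgroup, and $E$ a $G$-bundle over $C$. We write $\Sec_P^\lambda(E)$ for the scheme of sections of $E/P \to C$ of degree $\lambda$, and $\delta_P(\lambda)$ for its expected dimension. For each parabolic subgroup $Q$ with $P \subset Q \subset G$ there is a projection $\Sec_P^\lambda(E) \to \Sec_Q^\lambda(E)$. If $E$ is \emph{very stable}, as a general bundle is, all these schemes are smooth of the expected dimension.

\begin{theorem} \label{main1}
Let $E$ be a very stable $G$-bundle such that $\Sec_P^\lambda(E)$ is nonempty. Then $\Sec_P^\lambda(E)$ is irreducible if and only if $\delta_Q(\lambda)>0$ for every parabolic subgroup $Q$ with $P \subset Q \subsetneq G$. In particular, if $P$ is maximal, then $\Sec_P^\lambda(E)$ is either finite or irreducible.
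\end{theorem}

Theorem \ref{main} gives the components in all cases. There is a smallest $Q \supset P$ with $\delta_Q(\lambda)=0$, and the components are the fibers of the projection to the finite set $\Sec_Q^\lambda(E)$. For non-maximal $P$ the single inequality $\delta_P(\lambda)>0$ is therefore not enough; see Remark \ref{flags}.

Let us outline the proof. We let the bundle vary and study the stack of triples $(E,\sigma,\sigma')$, where $\sigma$ and $\sigma'$ are two reductions of $E$. The nilradicals of $\sigma$ and $\sigma'$ meet in a subbundle $\fu$ of the adjoint bundle. At a general point of a component, $\fu$ follows every deformation of the triple. This forces $\fu^*$ to have no cohomology, and it shows that a certain trilinear form, made from the Lie bracket, has no poles. A comparison of Harder--Narasimhan slopes, valid for $g \ge 2$, shows that the form is zero. It follows that $\fu$ is the nilradical of a reduction to some $Q$ with $\delta_Q(\lambda)=0$. Finally, each such $Q$ accounts for at most one component of the stack of triples.

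The use of a general point to control the relative position is modeled on arguments of Schofield \cite{Sch} for quivers and of Belkale \cite{Be} for Schubert varieties. The last step rests on the geometry of Zastava spaces \cite{BFGM}. To pass from general bundles to all very stable ones we use stable maps, which were brought to this subject in \cite{PR}.

Theorem \ref{main1} has the following consequence, in which the first assertion needs no hypothesis on the bundle.

\begin{theorem} \label{main2}
Suppose that the number $\delta$ in \eqref{deltaquot} is positive. Then $\Quot_{k,e}(V)$ is connected for every vector bundle $V$ of rank $n$ and degree $d$. If $V$ is very stable, it is a smooth irreducible variety of dimension $\delta$.
\end{theorem}

We also obtain a connectedness theorem for arbitrary $G$-bundles (Corollary \ref{drinfeld}), the irreducibility of the varieties of isotropic subbundles (Corollary \ref{isotropic}), and the double transitivity of the monodromy in the finite case (Corollary \ref{monodromy}).

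The sections are arranged as follows. In \S\:\ref{reductions} we collect the facts needed about reductions of very stable bundles. The relative position of a general pair of reductions is found in \S\:\ref{position}, and the pairs in a given such position are shown to form an irreducible family in \S\:\ref{transversal}. Theorem \ref{main1} is proved in \S\:\ref{components}, and its consequences in \S\:\ref{applications}.

\section{Parabolic reductions of very stable bundles} \label{reductions}

Fix a nondegenerate invariant symmetric form $\kappa$ on $\Lie(G)$. The group $G$ counts as a parabolic subgroup of itself, and $X^*(P)$ denotes the character group of $P$. When a $G$-bundle $E$ is given, we write $\fg$ for its adjoint bundle.

\begin{defn}
A \emph{reduction} of $E$ to $P$ is a section $\sigma$ of $E/P \to C$. It defines a $P$-bundle $E_\sigma$. The \emph{degree} of $\sigma$ is the homomorphism $\lambda \colon X^*(P) \to \zz$ which sends a character to the degree of the line bundle associated to it by $E_\sigma$. The reductions of degree $\lambda$ form a quasi-projective scheme $\Sec_P^\lambda(E)$.
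\end{defn}

A reduction $\sigma$ is determined by the bundle of parabolic subalgebras $\fp_\sigma \subset \fg$. The bundle of nilradicals is $\fn_\sigma = \fp_\sigma^\perp$. For $Q \supset P$, the section $\sigma$ induces a reduction to $Q$, with subalgebra bundle $\fq_\sigma \supset \fp_\sigma$. Its degree is the restriction of $\lambda$ to $X^*(Q)$, which we again denote by $\lambda$. Let $\xi_Q$ be the determinant of the action of $Q$ on $\Lie(G)/\Lie(Q)$, and put
\[
\delta_Q(\lambda) := \lambda(\xi_Q) - (g-1)\dim (G/Q).
\]
By Riemann--Roch, $\delta_Q(\lambda) = \chi(\fg/\fq_\sigma)$. Note that $\delta_G(\lambda)=0$.

\begin{defn}
A $G$-bundle is \emph{very stable} if $\fg \otimes K_C$ has no nonzero section with nilpotent values.
\end{defn}

The very stable bundles form a dense open substack of the stack $\Bun_G$ of $G$-bundles (\cite{La} for vector bundles, and \cite{BR, Gi} in general). For any reduction $\sigma$ of a very stable bundle, Serre duality gives
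\begin{equation} \label{vanishing}
H^1(C, \fg/\fp_\sigma) \cong H^0(C, \fn_\sigma \otimes K_C)^* = 0.
\end{equation}
Hence $\Bun_P \to \Bun_G$ is smooth over the very stable locus, and there $\Sec_P^\lambda(E)$ is empty or smooth of pure dimension $\delta_P(\lambda)$.

We may simplify the group. Choose an extension $\widetilde G \to G$ by a central torus such that the derived group of $\widetilde G$ is simply connected. Since $H^2(C, \mathbb G_m)=0$, a $G$-bundle $E$ lifts to a $\widetilde G$-bundle $\widetilde E$, which is very stable if and only if $E$ is. If $\widetilde P$ is the preimage of $P$, then $\widetilde E/\widetilde P = E/P$, and $X^*(\widetilde P)$ is rationally spanned by $X^*(P)$ and $X^*(\widetilde G)$. So a nonempty scheme $\Sec_P^\lambda(E)$ equals $\Sec_{\widetilde P}^{\tilde\lambda}(\widetilde E)$ for a single degree $\tilde\lambda$, and the numbers $\delta_Q$ are unchanged. It is thus enough to prove our results for $\widetilde G$.
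\textbf{From now on, unless stated otherwise, the derived group of $G$ is simply connected.}

We recall some standard facts (see \cite{DS, Hof}). Let $Q$ be a parabolic subgroup with Levi quotient $M$. The stacks $\Bun_Q$ and $\Bun_M$ are smooth, the morphism $\Bun_Q \to \Bun_M$ is smooth with irreducible fibers, and the components of $\Bun_M$ are indexed by $\pi_1(M)$. Under our assumption the derived group of $M$ is simply connected, so $\pi_1(M) = \Hom(X^*(Q), \zz)$. Therefore the stack $\Bun_Q^\lambda$ of $Q$-bundles of degree $\lambda$ is irreducible.

Fix $P$ and $\lambda$. Let $\cU \subset \Bun_G^\lambda$ be the very stable locus, and for $Q \supset P$ let $\cZ_Q \subset \Bun_Q^\lambda$ be its preimage. Then $\cZ_Q$ is empty or irreducible, and $\cZ_Q \to \cU$ is smooth with fibers $\Sec_Q^\lambda(E)$.

\begin{lemma} \label{stein}
The morphism $\cZ_Q \to \cU$ factors as $\cZ_Q \to \Pi_Q \to \cU$, where the first map is smooth and surjective with irreducible fibers, and the second is finite and \'etale. If $\delta_Q(\lambda)=0$, then $\cZ_Q = \Pi_Q$.
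\end{lemma}

\begin{proof}
Let $S \to \cU$ be a smooth morphism from a variety, given by a family $\cE$. Consider the stable maps $h \colon C' \to \cE_s/Q$ of genus $g$, for $s \in S$, which have degree one over $C$ and have the same degrees as a section of degree $\lambda$ on the line bundles attached to $X^*(Q)$. They form a Deligne--Mumford stack $\overline M$ which is proper over $S$ \cite{AO}. Each curve $C'$ is a copy of $C$ together with trees of rational curves, each attached at one point and mapped into a fiber of $\cE_s/Q \to C$.

Let $T$ be the relative tangent bundle of $\cE_s/Q \to C$. On each tree, $h^*T$ is globally generated. On the copy of $C$ it has no $H^1$, by \eqref{vanishing}. Hence $H^1(C', h^*T)=0$, and $\overline M$ is smooth over $S \times \mathfrak M$, where $\mathfrak M$ is the stack of prestable curves of genus $g$ with a map of degree one to $C$. The obstruction to extending such a map along a deformation of $C'$ lies in $H^1(C, T_C)$, and the locally trivial deformations of $C'$ already surject onto this space. So $\mathfrak M$ is smooth and all the nodes can be smoothed in it.

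It follows that $\overline M \to S$ is smooth and proper, and that the sections are dense in every fiber. Its Stein factorization is finite and \'etale over $S$. Since it commutes with smooth base change, it descends to $\cU$ and gives $\Pi_Q$. When $\delta_Q(\lambda)=0$, the map $\cZ_Q \to \Pi_Q$ is representable and \'etale with one point in each fiber, hence an isomorphism.
\end{proof}

\section{Relative position of two reductions} \label{position}

Let $E$ be a very stable bundle, and let $\sigma, \sigma' \in \Sec_P^\lambda(E)$. We write $\fp, \fn$ and $\fp', \fn'$ for the corresponding subbundles of $\fg$, and put
\[
\fu := \fn \cap \fn', \qquad \fs := \fu^\perp .
\]
These are subbundles of $\fg$. \textbf{The sums $\fp+\fp'$ and $\fn+\fn'$ are always taken as subsheaves, without saturation.} Thus $\fs$ is the saturation of $\fp+\fp'$, and $\fg/\fs \cong \fu^*$.

\begin{defn}
The triple $(E, \sigma, \sigma')$ is \emph{regular} if
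\begin{equation} \label{regular}
[y, \fu] \subset \fn + \fn'
\end{equation}
for every local section $y$ of $\fg$ whose image in $\fg/(\fp+\fp')$ is the restriction of a global section.
\end{defn}

Since $[\fp, \fu] \subset \fn$ and $[\fp', \fu] \subset \fn'$, the condition \eqref{regular} depends only on the image of $y$ in $\fg/(\fp+\fp')$.

\subsection{Existence of regular triples}

\begin{lemma} \label{exist}
Every connected component of $\cZ_P \times_\cU \cZ_P$ contains a regular triple.
\end{lemma}

\begin{proof}
Choose a smooth irreducible variety $S$ with a smooth morphism to the component. We obtain subbundles $\fn_S, \fn'_S \subset \fg_S$ over $C \times S$. Let $\fu_S = \fn_S \cap \fn'_S$. The sheaf $\fg_S/\fu_S$ embeds in $\fg_S/\fn_S \oplus \fg_S/\fn'_S$, so it is torsion-free. It is therefore locally free outside a closed subset of codimension at least two, which cannot dominate $S$. After shrinking $S$, we may assume that $\fu_S$ is a subbundle. Choose $s \in S$ such that $C \times \{s\}$ meets the open set where $\fn_S \oplus \fn'_S \to \fg_S$ has maximal rank, and let $(E,\sigma,\sigma')$ be the triple at $s$. The restriction of $\fu_S$ to $C \times \{s\}$ is a subbundle contained in $\fu$ and of the same rank, so it equals $\fu$. We claim that this triple is regular.

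Let $\bar y \in H^0(C, \fg/(\fp+\fp'))$. Cover $C$ by two affine open sets $U_1, U_2$, and lift $\bar y$ to $y_i \in \fg(U_i)$. On $U_1 \cap U_2$ we can write
\[
y_1 - y_2 = a + a', \qquad a \in \fp(U_1 \cap U_2), \ \ a' \in \fp'(U_1 \cap U_2).
\]
Let $\eps^2=0$. Over $U_i[\eps]$, take the constant deformation of $E$ with the two reductions
\[
\fp[\eps] \quad \text{and} \quad \Ad(1+\eps y_i)\, \fp'[\eps].
\]
Glue the second chart to the first by the automorphism $1+\eps a$. It preserves $\fp[\eps]$. It also matches the other two reductions, because $a+y_2 = y_1 - a'$. So we have defined a first order deformation of $(E,\sigma,\sigma')$.

By smoothness, this deformation is induced by a tangent vector to $S$ at $s$. Pulling back $\fu_S$, we see that every $u \in \fu(U_i)$ lifts to a section $u+\eps z$ lying in both $\fn[\eps]$ and $\Ad(1+\eps y_i)\,\fn'[\eps]$. This says that $z \in \fn(U_i)$ and $z - [y_i,u] \in \fn'(U_i)$. Hence $[y_i,u]$ is a section of $\fn+\fn'$.
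\end{proof}

\subsection{A comparison of slopes}
For a nonzero vector bundle $W$ over $C$, let $\mu_{\min}(W)$ be the smallest slope in its Harder--Narasimhan filtration. We use three facts.
\begin{itemize}
\item If $H^1(C,W)=0$, then every quotient of $W$ has nonnegative Euler characteristic, so $\mu_{\min}(W) \ge g-1$.
\item If also $H^0(C,W)=0$, then $W$ has slope $g-1$, and hence is semistable.
\item We have $\mu_{\min}(W_1 \otimes W_2) = \mu_{\min}(W_1) + \mu_{\min}(W_2)$, since a tensor product of semistable bundles is semistable over $\cc$ (a consequence of \cite{NS}).
\end{itemize}

\begin{prop} \label{key}
Let $(E,\sigma,\sigma')$ be a regular triple. Then there is a parabolic subgroup $Q \supset P$ such that
\[
\fq_\sigma = \fq_{\sigma'} = \fs \quad \text{and} \quad \delta_Q(\lambda)=0.
\]
\end{prop}

\begin{proof}
If $\fu=0$ we take $Q=G$. So assume $\fu \neq 0$.

\smallskip
\emph{Step 1. The bundle $\fu^*$ has no cohomology.}
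Since $\fu^* \cong \fg/\fs$ is a quotient of $\fg/\fp$, we have $H^1(C,\fu^*)=0$ by \eqref{vanishing}. The sheaf $\fs/(\fp+\fp')$ is torsion, so any global section of $\fg/\fs$ lifts to a global section of $\fg/(\fp+\fp')$. Lift the latter to a section $y$ of $\fg$ near a general point $x \in C$.

We have $\fu_x = \fn_x \cap \fn'_x$. The intersection of the two parabolic subalgebras $\fp_x$ and $\fp'_x$ contains a Cartan subalgebra $\ft$. Then $\fu_x$ is a sum of root spaces for $\ft$, so $[\fu_x,\ft]=\fu_x$. Also $\ft$ is orthogonal to $\fn_x+\fn'_x$. By \eqref{regular}, for $u \in \fu_x$ and $t \in \ft$ we get
\[
\kappa(y(x), [u,t]) = \kappa([y(x),u], t) = 0.
\]
Hence $y(x) \in \fs_x$. So the given section of $\fg/\fs$ vanishes at a general point, and $H^0(C,\fu^*)=0$.

Now the exact sequence
\[
0 \to \fs/\fp \to \fg/\fp \to \fu^* \to 0
\]
and \eqref{vanishing} give $H^1(C,\fs/\fp)=0$. In the same way, $H^1(C,\fs/\fp')=0$. Moreover $\fu$ is semistable of slope $1-g$.

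\smallskip
\emph{Step 2. A trilinear form.}
A germ of a section of $\fs$ at a point defines a torsion element in the stalk of $\fg/(\fp+\fp')$, which extends by zero to a global section. So \eqref{regular} gives an inclusion of sheaves $[\fs,\fu] \subset \fn+\fn'$ over the whole curve. For local sections $y, y'$ of $\fs$ and $u$ of $\fu$, write $[y,u] = z+z'$ with $z \in \fn$ and $z' \in \fn'$, and define
\[
\Phi(y,u,y') := \kappa(z,y').
\]
The section $z$ is unique modulo $\fu$, and $\fu$ is orthogonal to $\fs$. Thus $\Phi$ is well defined and $\cO_C$-trilinear. It vanishes when $y \in \fp'$, since then we can take $z=0$. It vanishes when $y' \in \fp$, since $z \in \fp^\perp$. Therefore $\Phi$ is a homomorphism
\begin{equation} \label{form}
(\fs/\fp') \otimes \fu \otimes (\fs/\fp) \longrightarrow \cO_C .
\end{equation}
By Step 1, the source of \eqref{form} is either zero or has
\[
\mu_{\min} \ \ge \ (g-1) + (1-g) + (g-1) \ = \ g-1 \ > \ 0.
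\]
Hence $\Phi=0$.

\smallskip
\emph{Step 3. Conclusion.}
For $y \in \fp$ we can take $z=[y,u]$. The vanishing of $\Phi$ then gives $[y,u] \in \fs^\perp = \fu$. So $\fp$ normalizes $\fu$, and by symmetry so does $\fp'$.

At a general point $x$, the normalizer $\mathfrak r$ of $\fu_x$ thus contains $\fp_x+\fp'_x = \fs_x$. It is a parabolic subalgebra, and its nilradical $\mathfrak r^\perp$ is contained in $\fs_x^\perp = \fu_x$. Conversely, $\fu_x$ is an ideal of $\mathfrak r$ consisting of nilpotent elements, so $\fu_x \subset \mathfrak r^\perp$. Hence $\fs_x = \mathfrak r$ is a parabolic subalgebra containing both $\fp_x$ and $\fp'_x$. Its conjugacy class is represented by a unique $Q \supset P$, and $\fs_x = (\fq_\sigma)_x = (\fq_{\sigma'})_x$. Some $Q$ occurs for infinitely many $x$, and for this $Q$ the three subbundles coincide. Finally, $\delta_Q(\lambda) = \chi(\fg/\fs) = 0$ by Step 1.
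\end{proof}

\begin{remark}
The proposition fails over an elliptic curve. Let $V = L_1 \oplus \cdots \oplus L_4$ with pairwise distinct line bundles of degree zero, and take the subbundles $L_1 \oplus L_2$ and $L_1 \oplus L_3$. The triple is regular because $\fg/(\fp+\fp') = L_1^{-1} \otimes L_4$ has no sections. But $\fu$ has rank one, so it is not a bundle of nilradicals of parabolic subalgebras.
\end{remark}

\section{Transversal pairs} \label{transversal}

\textbf{In this section the bundles are not assumed to be very stable.} Two reductions $\sigma,\sigma'$ of $E$ to $P$ are called \emph{transversal} if $\fg/(\fp_\sigma+\fp_{\sigma'})$ is a torsion sheaf. Let
\[
\cT_P(\lambda,\lambda') \ \subset \ \Bun_P^{\lambda} \times_{\Bun_G} \Bun_P^{\lambda'}
\]
be the open substack of transversal pairs. At any of its points, the map $H^1(C,\fp_\sigma) \oplus H^1(C,\fp_{\sigma'}) \to H^1(C,\fg)$ is surjective. So $\cT_P(\lambda,\lambda')$ is smooth of pure dimension
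\begin{equation} \label{dimT}
(g-1)\dim G + \delta_P(\lambda) + \delta_P(\lambda').
\end{equation}
We show that it is irreducible, first for a Borel subgroup, where this is well known.

\subsection{Borel subgroups}
Let $B \subset P$ be a Borel subgroup with maximal torus $T$ and simple coroots $\alpha_i^\vee$. For $\theta = \sum n_i \alpha_i^\vee$ with $n_i \ge 0$, write $|\theta| = \sum n_i$ and $C^\theta = \prod_i \mathrm{Sym}^{n_i} C$.

The complement of the open $G$-orbit in $G/B \times G/B$ is a union of divisors indexed by the simple roots. Pulling them back by a transversal pair of degrees $\nu,\nu'$, we get a point of $C^\theta$, where $\theta$ depends only on $\nu$ and $\nu'$. Twice the sum of these divisors is an invariant anticanonical divisor. Therefore
\begin{equation} \label{theta}
2|\theta| = \deg (\fg/\fb) + \deg (\fg/\fb'),
\end{equation}
where $\fb$ and $\fb'$ are the two bundles of Borel subalgebras. Recording also the $T$-bundle induced by the first reduction, we obtain a morphism
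\[
\pi \colon \cT_B(\nu,\nu') \longrightarrow \Bun_T^\nu \times C^\theta .
\]
This is the open Zastava space relative to $\Bun_T$. We need the following description of its fibers, for which see \cite{BFGM} and \cite[\S\:3]{MV}: \emph{the reduced fiber over a divisor $\sum \theta_j x_j$, with the $x_j$ distinct, is a product $\prod_j F(\theta_j)$. Here $F(\theta_j)$ is an intersection of two opposite semi-infinite orbits in the affine Grassmannian. It has dimension $|\theta_j|$, and it is isomorphic to $\cc^*$ when $\theta_j$ is a simple coroot.}

\begin{lemma} \label{borel}
The stack $\cT_B(\nu,\nu')$ is empty or irreducible.
\end{lemma}

\begin{proof}
By \eqref{dimT} and \eqref{theta}, each component has dimension $(g-1)\dim T + 2|\theta|$. The target of $\pi$ is irreducible of dimension $(g-1)\dim T + |\theta|$, and the fibers have dimension $|\theta|$. So every component dominates the target. The components are disjoint by smoothness, while the general fiber $(\cc^*)^{|\theta|}$ is connected. Hence there is at most one component.
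\end{proof}

\subsection{Arbitrary parabolic subgroups}

\begin{prop} \label{irred}
The stack $\cT_P(\lambda,\lambda')$ is empty or irreducible.
\end{prop}

\begin{proof}
By smoothness it suffices to prove connectedness. Let $(E_i,\sigma_i,\sigma'_i)$, $i=1,2$, be two points. We will lift both to the same stack $\cT_B(\nu,\nu')$, and then Lemma \ref{borel} finishes the proof.

Choose $x_i \in C$ at which the fibers of $\fp_{\sigma_i}$ and $\fp_{\sigma'_i}$ span the fiber of $\fg$. These two subalgebras give a point of the open orbit in $G/P \times G/P$. That orbit is the image of the open orbit in $G/B \times G/B$, so they contain a pair of opposite Borel subalgebras. Bundles over $C$ with connected reductive structure group are Zariski locally trivial \cite{DS}. Applying this to the Levi quotient of $P$, we extend the two Borel subalgebras to reductions $\tau_i, \tau'_i$ to $B$ which induce $\sigma_i,\sigma'_i$. The pair $\tau_i,\tau'_i$ is transversal, and it remains so if we change the reductions without changing their values at $x_i$.

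Let $\alpha$ be a simple root of the Levi subgroup of $P$, and let $P_\alpha \subset P$ be the corresponding minimal parabolic subgroup. The reductions to $B$ which induce the same reduction to $P_\alpha$ as $\tau_i$ are the sections of a ruled surface over $C$. A vector bundle of rank two has line subbundles of every sufficiently negative degree with a prescribed fiber at $x_i$. So for every sufficiently large $m$, we can replace $\tau_i$ by a section of this surface with the same value at $x_i$ and with self-intersection larger by $2m$. This does not change $\sigma_i$, and it replaces the degree $\nu_i \in X_*(T)$ of $\tau_i$ by $\nu_i - m\alpha^\vee$.

The difference $\nu_1-\nu_2$ vanishes on $X^*(P)$. As the derived group is simply connected, it is an integral combination of the coroots $\alpha^\vee$ just considered. Modifying both $\tau_1$ and $\tau_2$ with suitable large values of $m$, we can make the coefficient of one $\alpha^\vee$ zero without changing the others. Doing this for each $\alpha$ in turn, we reach $\nu_1=\nu_2$. The same procedure applies to $\tau'_1$ and $\tau'_2$.
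\end{proof}

For $Q \supset P$, let $\cX_Q$ be the locus of triples $(E,\sigma,\sigma')$ in $\cZ_P \times_\cU \cZ_P$ such that $\fq_\sigma = \fq_{\sigma'}$ and this bundle is the saturation of $\fp_\sigma+\fp_{\sigma'}$.

\begin{cor} \label{XQ}
The locus $\cX_Q$ is empty or irreducible.
\end{cor}

\begin{proof}
Let $M$ be the Levi quotient of $Q$, and let $\bar P \subset M$ be the image of $P$. Then $Q/P = M/\bar P$ and $X^*(\bar P)=X^*(P)$. A point of $\cX_Q$ is a $Q$-bundle whose induced $G$-bundle is very stable, together with a transversal pair of reductions of the induced $M$-bundle to $\bar P$. So $\cX_Q$ is the image of an open substack of
\[
\Bun_Q \times_{\Bun_M} \cT_{\bar P}(\lambda,\lambda).
\]
This stack is smooth over $\cT_{\bar P}(\lambda,\lambda)$ with irreducible fibers. By Proposition \ref{irred} applied to $M$, it is empty or irreducible.
\end{proof}

\section{Irreducible components} \label{components}

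We now combine the results of \S\:\ref{position} and \S\:\ref{transversal}.

\begin{theorem} \label{main}
Assume that $\Sec_P^\lambda(E)$ is nonempty for some very stable bundle $E$.
\begin{enumerate}
\item Among the parabolic subgroups $Q \supset P$ with $\delta_Q(\lambda)=0$, there is one, say $Q_0$, which is contained in all the others.
\item For every $E \in \cU$, the projection of $\Sec_P^\lambda(E)$ to the finite set $\Sec_{Q_0}^\lambda(E)$ is surjective, and its fibers are irreducible.
\item The set $\Sec_{Q_0}^\lambda(E)$ is a single point if and only if $Q_0=G$.
\end{enumerate}
\end{theorem}

\begin{proof}
Write $\cX = \cZ_P \times_\cU \cZ_P$. By Lemma \ref{exist} and Proposition \ref{key},
\begin{equation} \label{meets}
\text{every connected component of $\cX$ meets some $\cX_Q$ with $\delta_Q(\lambda)=0$.}
\end{equation}
Let $\cR = \cZ_P \times_{\Pi_P} \cZ_P$. Its points are the triples for which $\sigma$ and $\sigma'$ lie on the same component of $\Sec_P^\lambda(E)$. For $Q \supset P$ with $\delta_Q(\lambda)=0$, let $\cR_Q = \cZ_P \times_{\cZ_Q} \cZ_P$. Its points are the triples with $\fq_\sigma=\fq_{\sigma'}$. By Lemma \ref{stein}, both $\cR$ and $\cR_Q$ are open and closed in $\cX$. Since $\Sec_Q^\lambda(E)$ is finite, we have $\cR \subset \cR_Q$. We also observe:
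\begin{equation} \label{inclusion}
\text{if $\cX_{Q'}$ meets $\cR_Q$, then $Q' \subset Q$.}
\end{equation}
Indeed, at a common point the subbundle $\fq_\sigma$ contains $\fp_\sigma+\fp_{\sigma'}$, whose saturation is $\fq'_\sigma$.

(1) As $\cR$ is nonempty, \eqref{meets} provides a subgroup $Q_0$ such that $\delta_{Q_0}(\lambda)=0$ and $\cX_{Q_0}$ meets $\cR$. Then $\cX_{Q_0}$ meets every $\cR_Q$, and $Q_0 \subset Q$ by \eqref{inclusion}.

(2) By \eqref{meets}, a connected component of $\cR_{Q_0}$ meets some $\cX_Q$ with $\delta_Q(\lambda)=0$. By \eqref{inclusion} and (1), we must have $Q=Q_0$. Since $\cX_{Q_0}$ is irreducible by Corollary \ref{XQ}, it follows that $\cR_{Q_0}$ is connected. Hence $\cR=\cR_{Q_0}$. In other words, for each $E \in \cU$ the set of components of $\Sec_P^\lambda(E)$ injects into $\Sec_{Q_0}^\lambda(E)$.

The morphism $\cZ_P \to \cZ_{Q_0}$ is smooth, so its image is open and dense in the irreducible stack $\cZ_{Q_0}$. As $\cZ_{Q_0} \to \cU$ is finite, the above injection is a bijection for general $E$. Thus the covers $\Pi_P$ and $\cZ_{Q_0}$ of $\cU$ have the same degree, and the injection is a bijection for every $E \in \cU$.

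(3) One direction is clear. For the other, suppose that $Q := Q_0 \neq G$ and that the cover $\cZ_Q \to \cU$ has degree one. Each $E \in \cU$ then has a unique reduction to $Q$ of degree $\lambda$. Denote by $\fq$ its subalgebra bundle, and put
\[
A(E) := \det(\fg/\fq) \in \Pic(C).
\]
The character $\xi_Q$ is nontrivial on the connected center of a Levi subgroup of $Q$. Twisting a Levi bundle by bundles of degree zero for this torus, we see that $\xi_Q$ defines a nonconstant morphism $\Bun_Q^\lambda \to \Pic(C)$. Since $\cZ_Q$ is dense in $\Bun_Q^\lambda$, the function $A$ is not constant.

On the other hand, $A(E)$ depends only on the bundle induced by $E$ for the adjoint group $G_{\mathrm{ad}}$. Let $E_1,E_2 \in \cU$. Their adjoint bundles have the same topological type and are trivial outside one point of $C$ \cite{DS}. So they come from two points in one connected component of the affine Grassmannian of $G_{\mathrm{ad}}$, and these points lie on a common Schubert variety. Resolving it, we get a family of $G_{\mathrm{ad}}$-bundles over a smooth rational variety $S$ which contains both.

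Every member of this family lifts to $\Bun_G^\lambda$. Indeed, the obstruction to lifting to $G$ depends only on the topological type, and the degree of a lift can be corrected by a twist by the connected center of $G$. Over the very stable locus $S^\circ \subset S$, the scheme of reductions of the given degree is therefore \'etale with one point in each fiber, hence isomorphic to $S^\circ$. So $A$ defines a morphism $S^\circ \to \Pic(C)$, which is constant because $S^\circ$ is rational. Thus $A(E_1)=A(E_2)$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main1}]
For every $Q \supset P$ the scheme $\Sec_Q^\lambda(E)$ is nonempty of dimension $\delta_Q(\lambda)$, so $\delta_Q(\lambda) \ge 0$. By Theorem \ref{main}, $\Sec_P^\lambda(E)$ is irreducible if and only if $Q_0=G$, that is, if and only if $\delta_Q(\lambda) \neq 0$ for all $Q \neq G$ containing $P$.
\end{proof}

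\begin{remark} \label{flags}
Let $V$ be a very stable bundle of rank $3$ and degree $d$, and suppose $d-3e_1 = 2(g-1)$. Then $V$ has $3^g$ line subbundles of degree $e_1$ (see \cite{Ho2} for general $V$, and apply Lemma \ref{stein}). For $e_2 \ll 0$, consider the flags $F_1 \subset F_2 \subset V$ with $F_i$ of rank $i$ and degree $e_i$. Here $Q_0$ is the stabilizer of a line. So these flags form a variety with exactly $3^g$ components, however large its dimension is.
\end{remark}

\section{Applications} \label{applications}

Irreducibility for general bundles implies connectedness for special ones, once the spaces are suitably compactified.

\begin{lemma} \label{zariski}
Assume that $\cZ_P$ is nonempty and that $\delta_Q(\lambda)>0$ for all $Q$ with $P \subset Q \subsetneq G$. Let $\cW \to \Bun_G^\lambda$ be a proper representable morphism, and suppose that $\cW$ contains $\Bun_P^\lambda$ as a dense open substack over $\Bun_G^\lambda$. Then all its fibers are nonempty and connected.
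\end{lemma}

\begin{proof}
Let $S \to \Bun_G^\lambda$ be a smooth morphism from an irreducible variety whose image contains a given bundle. Let $W$ be the pull-back of $\cW$ to $S$, with its reduced structure. The preimage of $\cZ_P$ is open and dense in $W$. By Theorem \ref{main}, it is smooth over a dense open subset of $S$ with irreducible fibers. So $W$ is integral, and $\cc(S)$ is algebraically closed in $\cc(W)$. As $S$ is normal, the Stein factorization of the proper surjection $W \to S$ is trivial.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main2}]
By Hirschowitz's theorem (\cite{Hi}; see also \cite{CH}), every $V$ has a subbundle $F$ of rank $k$ with
\[
kd - n \deg F \ \le \ k(n-k)(g-1) + n-1.
\]
Since $\delta \ge 0$, this gives $\deg F \ge e$. Hence $\Quot_{k,e}(V)$ is nonempty.

Suppose that $V$ is very stable. For any subsheaf $F$, a homomorphism $V/F \to F \otimes K_C$ defines a nilpotent map $V \to V \otimes K_C$, and so it is zero. By Serre duality, $\mathrm{Ext}^1(F,V/F)=0$. Thus $\Quot_{k,e}(V)$ is smooth of pure dimension $\delta$, as is well known. The subsheaves of colength $t>0$ in their saturation form a locus of dimension at most $(\delta - nt) + kt < \delta$. So the subbundles are dense, and Theorem \ref{main1} for $\mathrm{GL}_n$ shows that $\Quot_{k,e}(V)$ is irreducible.

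Now let $\cW$ be the relative Quot scheme over the stack of all vector bundles of rank $n$ and degree $d$. It is open in the stack of short exact sequences of coherent sheaves with the given ranks and degrees. The latter is smooth with irreducible fibers over the product of the stacks of sheaves of types $(k,e)$ and $(n-k,d-e)$, and these two stacks are irreducible. So $\cW$ is irreducible, and Lemma \ref{zariski} applies.
\end{proof}

For a general group, one compactification is Drinfeld's stack $\overline{\Bun}_P$. It contains $\Bun_P$ as a dense open substack, and in each degree it is representable and proper over $\Bun_G$ \cite[\S\S\:1.2--1.3]{BG}. Its fibers are the spaces of \emph{quasi-sections} of $E/P$. Lemma \ref{zariski} gives:

\begin{cor} \label{drinfeld}
Assume that $\Sec_P^\lambda(E_0)$ is nonempty for some very stable $E_0$, and that $\delta_Q(\lambda)>0$ for all $Q$ with $P \subset Q \subsetneq G$. Then for every $G$-bundle $E$ of the same topological type as $E_0$, the space of quasi-sections of $E/P$ of degree $\lambda$ is nonempty and connected.
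\end{cor}

Next, let $V$ be a bundle of rank $n$ with a symplectic or orthogonal form taking values in a line bundle $L$ of degree $\ell$. In the orthogonal case we assume that $n \ge 5$ and that the structure group reduces to the identity component of the group of similitudes. Let $1 \le k \le n/2$. If the form is orthogonal and $n$ is even, we assume $k \neq n/2-1$, and for $k=n/2$ we fix one of the two families of isotropic subspaces. (For $k = n/2-1$ the parabolic subgroup is not maximal, and the components are given by Theorem \ref{main}.)

\begin{cor} \label{isotropic}
Let $V$ be very stable as a principal bundle. Then the isotropic subbundles of $V$ of rank $k$ and degree $e$, if there are any, form a smooth variety of dimension
\[
(n-k \pm 1)\Big(\frac{k\ell}{2}-e\Big) - \frac{k(2n-3k \pm 1)}{2}\,(g-1),
\]
with the upper signs in the symplectic case and the lower signs in the orthogonal case. This variety is irreducible if and only if its dimension is positive.
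\end{cor}

\begin{proof}
The isotropic subbundles $F$ in question are the reductions to a maximal parabolic subgroup of a connected reductive group, and the degree of the reduction is determined by $\deg F$. The bundle $\fg/\fp$ is an extension of $\mathrm{Sym}^2 F^* \otimes L$ (resp. $\wedge^2 F^* \otimes L$) by $F^* \otimes (F^\perp/F)$, and $F^\perp/F$ has degree $(n-2k)\ell/2$. So the displayed number is $\chi(\fg/\fp)$. Now apply Theorem \ref{main1}, which holds for every connected reductive group.
\end{proof}

In particular, for a general vector, symplectic or orthogonal bundle as above, the variety of (isotropic) subbundles of rank $k$ and maximal degree is either finite or irreducible. In the finite case, our description of pairs gives information on the monodromy.

\begin{cor} \label{monodromy}
Let $P$ be maximal, and assume that $\delta_P(\lambda)=0$ and that $\cZ_P$ is nonempty. Then the monodromy group of the finite \'etale cover $\cZ_P \to \cU$ acts doubly transitively on $\Sec_P^\lambda(E)$.
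\end{cor}

\begin{proof}
The cover has degree at least two by Theorem \ref{main}. By \eqref{meets} and Corollary \ref{XQ}, the stack $\cZ_P \times_\cU \cZ_P$ has at most two connected components, corresponding to $Q=P$ and $Q=G$. One of them is the diagonal, so the complement of the diagonal is connected.
\end{proof}

\end{document}
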